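\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cp}{\operatorname{cap}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\pf}{\noindent{\bf Proof.}\ \ }
\newcommand{\eop}{\hfill$\Box$\medskip}


\begin{document}
\title{\bf Wiener's criterion and the complement value problem for diffusions with general jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent We prove that the classical Wiener test describes the regular points of second order elliptic integro-differential operators with general, possibly singular, jump kernels. We treat non-divergence form operators whose truncated covariance has Dini mean oscillation, and symmetric divergence form operators with measurable coefficients. Their Green functions need not be comparable with the Newtonian kernel. For $d\ge3$, we show that a L\'evy process obeys the classical test if and only if its Gaussian part is non-degenerate, and that the test survives all measurable jump perturbations of $\Delta$ dominated by a L\'evy measure $\nu$ if and only if $\int_{|z|<1}|z|^2\log(1/|z|)\nu(dz)<\infty$. As an application, we solve the complement value problem in every bounded open set.

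\section{Introduction and Main Results}

Let $d\ge2$ and let $D\subset\R^d$ be an arbitrary bounded open set. We study the problem
\begin{equation}\label{cvp}
\left\{\begin{array}{l}(L+c)u+f=0\ \ {\rm in}\ D,\\ u=g\ \ {\rm on}\ D^c,\end{array}\right.
\end{equation}
where, with the notation $a:\nabla^2=\sum a_{ij}\partial_i\partial_j$,
\begin{equation}\label{L}
\begin{split}
Lu&=a:\nabla^2u+b\cdot\nabla u+Ju,\\
Ju(x)&=\int_{\R^d\setminus\{0\}}\big(u(x+z)-u(x)-1_{\{|z|\le1\}}z\cdot\nabla u(x)\big)N(x,dz).
\end{split}
\end{equation}
Our aim is to determine the points of $\partial D$ at which the solution attains its data.

For the Laplacian, the answer is Wiener's test. The same test applies to divergence form operators with measurable coefficients, by Littman, Stampacchia and Weinberger \cite{LSW}. In non-divergence form, it was proved by Krylov \cite{K67} for Dini continuous coefficients and by Dong, Kim and Kim \cite{DKK,DKK2} for coefficients of Dini mean oscillation. Continuity alone is not enough \cite{Mi}. Operators with kernels comparable to that of a fractional Laplacian obey a test with a fractional capacity; see \cite{KLL,BBK} and their references.

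Operators of the form (\ref{L}) were studied in smooth domains by Bony, Courr\`ege and Priouret \cite{BCP}, Bony \cite{Bo}, and Garroni and Menaldi \cite{GM}. The starting point of this paper is the work of Sun \cite{Sun}, who treated (\ref{cvp}) for $\Delta+\vartheta\Delta^{\alpha/2}+b\cdot\nabla$ in Lipschitz domains. He obtained the regularity of boundary points from the heat kernel bounds of \cite{CH} and a theorem of Kanda \cite{Ka}, which requires the Green function to be comparable with the classical one near the diagonal. Chen and Peng \cite{CP} treated divergence form operators with jumps of finite intensity.

Green function comparison, which also underlies \cite{LSW,DKK}, is false for general jumps. If $d\ge4$ and $Lu=\Delta u+\sum_{k\ge1}2^{-k}(u(\cdot+z_k)-u)$, then the paths with exactly one jump give the resolvent density a pole at every $z_k$, and these points may be dense. Likewise, the Harnack inequality of Chen and Meng \cite{CM} needs a comparability condition on $N$. For L\'evy processes with non-degenerate Gaussian part, polar sets can be studied by Fourier methods, see Hu and Sun \cite{HS}, but polar sets do not decide whether a given point is regular. The closest result that we know of without Green function comparison is a discrete one. Uchiyama \cite{U} proved that all aperiodic random walks on $\mathbb Z^d$ with mean zero and finite variance have the same recurrent sets. The translation invariant case of Theorem \ref{t1} is a small-scale analogue of his theorem.

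All coefficients and kernels are assumed to be Borel measurable. For $r>0$ define the truncated covariance and its mean oscillation by
$$
a_r(x)=a(x)+\frac12\int_{\{|z|\le r\wedge1\}}zz^*N(x,dz),\qquad
\osc(r)=\sup_{y}\frac1{|B(y,r)|}\int_{B(y,r)}|a_r(x)-\bar a_r(y)|dx,
$$
where $\bar a_r(y)$ is the average of $a_r$ over $B(y,r)$. We use the following assumptions.
\begin{itemize}
\item[(A1)] $a$ is symmetric and uniformly continuous, $\lambda I\le a\le\lambda^{-1}I$ for some $\lambda>0$, and $|b|\in L^q+L^\infty$ for some $q\in(d,\infty)$.
\item[(A2)] There is a non-increasing function $T$ with $T(\infty)=0$ and $\int_0^1rT(r)dr<\infty$ such that, for all $r>0$, $x\in\R^d$ and Borel $\phi\ge0$,
$$
N(x,\{|z|>r\})\le T(r),\qquad \int_{\R^d}\int_{\{|z|>r\}}\phi(y+z)N(y,dz)dy\le T(r)\int_{\R^d}\phi\,dy.
$$
\item[(A3)] $\int_0^1\osc(r)r^{-1}dr<\infty$.
\end{itemize}
Assumption (A2) holds whenever $N(x,dz)=\kappa(x,z)\nu(dz)$ with $0\le\kappa\le1$ and $\nu$ an \emph{arbitrary} L\'evy measure: take $T(r)=\nu(|z|>r)$. No density, symmetry, scaling or lower bound is required. If, in addition, $a$ has Dini mean oscillation, then (A3) holds when $\kappa$ is Dini continuous in $x$, uniformly in $z$. It holds for every measurable $\kappa$ when
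\begin{equation}\label{log}
\int_{\{|z|<1\}}|z|^2\log\frac1{|z|}\,\nu(dz)<\infty,
\end{equation}
because $|a_r-a|\le\int_{|z|\le r}|z|^2\nu(dz)$.

Under (A1) and (A2), $L$ generates a Feller process $X$ (Lemma \ref{proc}). For a Borel set $A$, let $\sigma_A=\inf\{t>0:X_t\in A\}$. A point $y$ is \emph{regular} for $A$ if $P_y(\sigma_A=0)=1$. Let $\cp(A,B)$ be the classical capacity of $A$ relative to a ball $B$, defined by the Dirichlet integral, and put
$$
{\cal W}(A,y)=\int_0^1\frac{\cp(A\cap B(y,r),B(y,2r))}{r^{d-2}}\,\frac{dr}r.
$$
We say that a Hunt process has \emph{property} (W) if, for every Borel set $A$ and every $y\in\R^d$,
$$
y\ \hbox{is regular for}\ A\quad\Longleftrightarrow\quad{\cal W}(A,y)=\infty.
$$
Such a process has the same regular points, and hence the same fine topology, as Brownian motion. Our main results are as follows.

\begin{thm}\label{t1}
If {\rm (A1)--(A3)} hold, then $X$ has property {\rm (W)}.
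\end{thm}

In the symmetric case, no continuity is needed.

\begin{thm}\label{t2}
Let $a$ be symmetric and measurable with $\lambda I\le a\le\lambda^{-1}I$. Let $N$ satisfy {\rm (A2)}, and let $N(x,dz)dx$ be invariant under $(x,z)\mapsto(x+z,-z)$. Then the Dirichlet form
$$
{\cal E}(u,u)=\int\langle a\nabla u,\nabla u\rangle dx+\frac12\iint(u(x+z)-u(x))^2N(x,dz)dx,\quad u\in W^{1,2}(\R^d),
$$
is associated with a Hunt process which has transition densities from every starting point and has property {\rm (W)}.
\end{thm}

The next theorem gives two exact characterizations. The second one shows that (A3) cannot be dropped, even when $a=I$.

\begin{thm}\label{t3}
Let $d\ge3$.

\noindent(1) A L\'evy process on $\R^d$ has property {\rm (W)} if and only if its Gaussian covariance matrix is non-degenerate.

\noindent(2) Let $\nu$ be a L\'evy measure. Property {\rm (W)} holds for all operators $\Delta+J$ with $N(x,\cdot)\le\nu$, $x\in\R^d$, if and only if (\ref{log}) holds.
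\end{thm}

We return to (\ref{cvp}). Put $\tau=\inf\{t\ge0:X_t\notin D\}$ and $e(t)=\exp\int_0^tc(X_s)ds$, where $c$ and $f$ are extended by zero. ``Quasi-every'' (q.e.) refers to the classical capacity.

\begin{thm}\label{t4}
Assume {\rm (A1)--(A3)}. Let $D$ be a bounded open set and $d/2<p\le q$. There is $M>0$ such that the following holds whenever $c\in L^p(D)$ and $\|c^+\|_p\le M$. Let $f\in L^p(D)$, and let $g\in B_b(D^c)$ be continuous at q.e.\ point of $\partial D$. Then exactly one $u\in B_b(\R^d)$ with $u|_D\in W^{2,p}_{loc}(D)\cap C(D)$ satisfies (\ref{cvp}), the equation holding a.e., together with
\begin{equation}\label{bc}
\lim_{D\ni x\to y}u(x)=g(y)
\end{equation}
for q.e.\ $y\in\partial D$. It is given by
\begin{equation}\label{FK}
u(x)=E_x\left[e(\tau)g(X_\tau)+\int_0^\tau e(s)f(X_s)ds\right].
\end{equation}
At a given $y\in\partial D$, (\ref{bc}) holds for all such data with $g$ continuous at $y$ if and only if ${\cal W}(D^c,y)=\infty$.
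\end{thm}

Uniqueness requires a condition such as (\ref{bc}). Indeed, $1_D(x)P_x(X_\tau\in\partial D)$ solves (\ref{cvp}) with $c=f=g=0$, and it is not zero for $\Delta+\Delta^{\alpha/2}$ in a ball, by the Green function bounds of \cite{CKSV}. The uniqueness assertion in \cite[Theorem 1.1]{Sun} should therefore also be read with a boundary condition, as in \cite[Corollary 1.2]{Sun}.

Two estimates take the place of Green function bounds. The first is a Harnack inequality with an additive error, which is summable over geometric scales because $\int_0^1rT(r)dr<\infty$. The second compares \emph{averages} of hitting probabilities with the classical capacity. It comes from a variant of Levi's parametrix in which the covariance is frozen separately at each scale. Section 2 develops these tools. Theorems \ref{t1} and \ref{t2} are proved in Section 3, Theorem \ref{t3} in Section 4, and Theorem \ref{t4} in Section 5.

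\section{Some Lemmas}

The letter $C$ stands for positive constants that may differ at each occurrence. For an open set $U$, put $\tau_U=\inf\{t\ge0:X_t\notin U\}$ and
$$
G_Uf(x)=E_x\int_0^{\tau_U}f(X_s)ds,\qquad h_{A,U}(x)=P_x(X_t\in A\ \hbox{for some}\ 0\le t<\tau_U).
$$
A bounded universally measurable function $u$ on $\R^d$ is \emph{superharmonic} in $U$ if $E_xu(X_S)\le u(x)$ for all $x\in U$ and finite stopping times $S\le\tau_U$. It is \emph{harmonic} if equality holds. Thus $h_{A,U}$ is superharmonic in $U$, and harmonic in $U\setminus A$ when $A$ is compact.

In the first two lemmas, $X$ is any conservative Hunt process with L\'evy system $(N,dt)$, where $N$ satisfies the first inequality of (A2). We consider three conditions, required for all $y$ and all sufficiently small $r$, with constants and threshold independent of $y$.
\begin{itemize}
\item[(P1)] $E_x\tau_{B(y,r)}\le Cr^2$ for all $x$.
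\item[(P2)] If $A\subset B(y,r)$ and $|A|\ge|B(y,r)|/3$, then $G_{B(y,4r)}1_A\ge C^{-1}r^2$ on $B(y,3r)$.
\item[(P3)] For a fixed $K\ge32$ and every compact $F\subset B(y,r)$, the function $h=h_{F,B(y,Kr)}$ and the number $\gamma=r^{2-d}\cp(F,B(y,2r))$ satisfy
$$
r^{-d}\int h\,dx\le C\gamma,\qquad\sup_{2r<|x-y|<3r}h(x)\ge C^{-1}\gamma.
$$
\end{itemize}
The first bound of (P3) passes to open subsets of $B(y,r)$ by exhaustion, and then to Borel subsets by outer regularity. Conditions (P1) and (P2) give $c_0\in(0,1)$ such that, for $A$ as in (P2),
\begin{equation}\label{hit}
h_{A,B(y,4r)}\ge c_0\quad{\rm on}\ B(y,3r).
\end{equation}
The L\'evy system formula and (P1) give
\begin{equation}\label{over}
P_x\big(|X_{\tau_{B(x,r)}}-x|>r+s\big)\le Cr^2T(s).
\end{equation}
Define
$$
\varepsilon(r)=\frac1r\int_0^rs^2T(s)ds.
$$
By monotonicity of $T$ and Fubini's theorem,
\begin{equation}\label{eps}
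\rho^3T(\rho)\le3r\varepsilon(r)\ \ (\rho\le r),\qquad\int_0^1\varepsilon(r)\frac{dr}r+\sum_{k\ge1}\varepsilon(K^{-k})\le C\int_0^1sT(s)ds<\infty.
\end{equation}

The next proof adapts the maximum point argument of Krylov--Safonov theory, used for non-local equations in \cite{CS}. What matters here is the size of the error.

\begin{lem}\label{har}
Assume {\rm (P1)} and {\rm (P2)}. There is $\ell\ge1$ such that the following statements hold for small $r$ and $u:\R^d\to[0,1]$.

\noindent(1) Let $u$ be superharmonic in $B(y,16r)$, $x\in B(y,2r)$ and $\rho\le r$. If $u\ge t$ on at least half of $B(x,\rho)$, where $t\ge0$, then $u\ge C^{-1}(\rho/r)^\ell t$ on $B(y,r)$.

\noindent(2) If $u$ is harmonic in $B(y,16r)$, then
$$
\sup_{B(y,r)}u\le C\inf_{B(y,r)}u+C\varepsilon(r).
$$
\end{lem}

\pf (1) Applying (\ref{hit}) to a compact subset of $\{u\ge t\}\cap B(x,\rho)$, we get $u\ge c_0t$ on $B(x,3\rho)$. By iteration, $u\ge c_0^kt$ on $B(x,3^k\rho)$, up to the first $k\ge1$ with $3^{k-1}\rho\ge r$. All the balls used lie in $B(y,14r)$, and the last ball contains $B(y,r)$. Take $\ell=1\vee\log_3(1/c_0)$.

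(2) Put $\delta(x)=2r-|x-y|$ and $M_0=\sup_{B(y,2r)}(\delta/r)^\ell u$. It suffices to bound $M_0$, which we may assume positive. Let $\theta=c_0/8$, and choose $\eta\in(0,1/10)$ with $(1+\theta)(1-5\eta)^{-\ell}\le1+2\theta$. Pick $x$ with $(\delta(x)/r)^\ell u(x)\ge M_0/(1+\theta)$ and set $\rho=\eta\delta(x)$. Then
$$
M_0\le C(\rho/r)^\ell u(x),\qquad u\le(1+2\theta)u(x)\ \ {\rm on}\ \overline{B(x,5\rho)}.
$$
If $u\ge u(x)/2$ on half of $B(x,\rho)$, then (1) gives $M_0\le C\inf_{B(y,r)}u$. Otherwise, $u\le u(x)/2$ on a compact set $A$ filling at least a third of $B(x,\rho)$. Stop $X$ when it enters $A$ or leaves $B(x,4\rho)$. By (\ref{hit}) and (\ref{over}),
$$
u(x)\le(1+2\theta-c_0/2)u(x)+C\rho^2T(\rho).
$$
Hence $u(x)\le C\rho^2T(\rho)$. Since $\ell\ge1$, (\ref{eps}) yields $M_0\le C\varepsilon(r)$.\eop

\begin{lem}\label{wie}
Conditions {\rm (P1)--(P3)} imply {\rm (W)}.
\end{lem}

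\pf Fix $A$ and $y$. For large $k$, put $r_k=K^{-k}$, $B_k=B(y,r_k)$, $S_k=\tau_{B_k}$ and $\gamma_k=r_k^{2-d}\cp(A\cap B_k,B(y,2r_k))$. Replacing the outer radius $2r_k$ by a fixed larger multiple of $r_k$ changes the capacity only by a bounded factor. Hence ${\cal W}(A,y)=\infty$ if and only if $\sum\gamma_k=\infty$. Under $P_y$ we have $0<S_k\downarrow0$ a.s., by (P1). Let $V_k$ be the event that $X$ visits $A$ during $[S_k,S_{k-1})$. Up to a null set, $\{\sigma_A=0\}$ is the event that infinitely many $V_k$ occur.

Suppose $\sum\gamma_k<\infty$. Let $v=h_{A\cap B_{k-1},B_{k-2}}$ and $w(x)=E_xv(X_{S_k})$. Then $w$ is harmonic in $B_k$, $w\le v$ there, and $P_y(V_k)\le w(y)$. By Lemma \ref{har} (2) and the first bound of (P3),
$$
P_y(V_k)\le C\inf_{B(y,r_k/16)}v+C\varepsilon(r_k)\le C\gamma_{k-1}+C\varepsilon(r_k).
$$
By (\ref{eps}) and the Borel--Cantelli lemma, $y$ is not regular.

Suppose $\sum\gamma_k=\infty$. Choose a compact $F\subset A\cap B_k$ with at least half the capacity of $A\cap B_k$, and let $h=h_{F,B_{k-1}}$. By (P3), $h(x_0)\ge C^{-1}\gamma_k$ at some $x_0$ with $2r_k<|x_0-y|<3r_k$. As $h$ is harmonic in $B(x_0,r_k)$, Lemma \ref{har} (2) gives $h\ge C^{-1}\gamma_k-C\varepsilon(r_k)$ on $B(x_0,r_k/16)$. Lemma \ref{har} (1), with $r=2r_k$, then gives
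$$
h\ge p_k:=\big(C^{-1}\gamma_k-C\varepsilon(r_k)\big)^+\ \ {\rm on}\ B(y,2r_k),\qquad\sum p_k=\infty.
$$
Let $\Omega_k=\{X_{S_k}\in B(y,2r_k)\}$. We have $P_y(\Omega_k^c)\le C\varepsilon(r_k)$ by (\ref{over}), and $P_y(\Omega_k\setminus V_k\,|\,{\cal F}_{S_k})\le1-p_k$ by the strong Markov property. Since $\Omega_j\setminus V_j\in{\cal F}_{S_k}$ for $j>k$, successive conditioning yields
$$
P_y\Big(\bigcap_{k\ge n}V_k^c\Big)\le\prod_{k\ge n}(1-p_k)+C\sum_{k\ge n}\varepsilon(r_k).
$$
The product vanishes and the sum tends to $0$. Therefore $y$ is regular.\eop

For the rest of this section, $L$ satisfies (A1) and (A2), and $d/2<p\le q$. The next lemma follows the $L^p$ approach of Bony \cite{Bo}.

\begin{lem}\label{proc}
(1) For large $\beta$, $\beta-L:W^{2,p}(\R^d)\to L^p$ is invertible. Its inverse is the resolvent $U_\beta$ of a conservative Feller process $X$ with L\'evy system $(N,dt)$, and
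\begin{equation}\label{res}
\|\beta U_\beta f\|_p\le C\|f\|_p,\qquad\|U_\beta f\|_\infty\le C\beta^{d/(2p)-1}\|f\|_p.
\end{equation}
(2) For $u\in W^{2,p}(\R^d)$ or $u\in C^2_b(\R^d)$, $u(X_t)-\int_0^tLu(X_s)ds$ is a martingale under every $P_x$. The same holds after stopping at $\tau_V$ if $u$ is bounded, $u|_D\in W^{2,p}_{loc}(D)\cap C(D)$ and $V\Subset D$ is open.

\noindent(3) For concentric balls $B_{R/2}\subset B_R$ with $R\le1$, and $u\in W^{2,p}(\R^d)$,
$$
\|\nabla^2u\|_{L^p(B_{R/2})}\le C_R\big(\|Lu\|_{L^p(B_R)}+\|u\|_\infty\big).
$$
\end{lem}

\pf Fix $p_0\in(d/2,p)$. By the Sobolev--Poincar\'e inequality, $u$ differs on $B(x,s)$ from an affine function by at most $Cs^{2-d/p_0}\|\nabla^2u\|_{L^{p_0}(B(x,s))}$. Summing over $s=2^{-k}|z|$ gives, for a.e.\ $x$ and all $|z|\le\delta$,
$$
|u(x+z)-u(x)-z\cdot\nabla u(x)|\le C|z|^2\sup_{s\le\delta}s^{-d/p_0}\|\nabla^2u\|_{L^{p_0}(B(x,s))}.
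$$
Let $J_\delta$ be the part of $J$ with $|z|\le\delta\le1$, and let $V^\delta$ be the $\delta$-neighbourhood of a set $V$. The maximal inequality gives
\begin{equation}\label{small}
\|J_\delta u\|_{L^p(V)}\le C\|\nabla^2u\|_{L^p(V^\delta)}\int_0^\delta sT(s)ds.
\end{equation}
By (A2), the map $u\mapsto\int_{|z|>\delta}u(\cdot+z)N(\cdot,dz)$ has norm at most $T(\delta)$ on every $L^s$, $1\le s\le\infty$. Since $q>d$, interpolation shows that for every $\theta>0$,
$$
\|Ju\|_p+\|b\cdot\nabla u\|_p\le\theta\|\nabla^2u\|_p+C_\theta\|u\|_p.
$$
For large $\beta$, the operator $\beta-a:\nabla^2$ is invertible, with $\beta\|u\|_p+\|\nabla^2u\|_p\le C\|\beta u-a:\nabla^2u\|_p$; see \cite{Kb}. A Neumann series gives the same for $L$, with inverses that are consistent in $p$. The Gagliardo--Nirenberg inequality gives (\ref{res}).

Truncate $b$ at level $n$ and subtract $J_{1/n}$. The resulting operators $L_n$ converge to $L$ in norm from $W^{2,q}$ to $L^q$. They have bounded drift and bounded jump rate, so Bony's maximum principle gives ${\rm ess}\liminf_{x\to x_0}L_nu(x)\le0$ at a global maximum $x_0$ of $u\in W^{2,q}$. Thus $\beta(\beta-L_n)^{-1}$ is sub-Markovian, and so is $\beta(\beta-L)^{-1}$. The image of $C_c$ under the latter is dense in $W^{2,q}$, hence in $C_0$. The Hille--Yosida theorem now gives $X$.

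The identity $u=U_\beta(\beta-L)u$ gives the martingale property on $W^{2,p}$. Cut-off functions $\chi_n\uparrow1$ satisfy $L\chi_n\to0$ in $L^q+L^\infty$. This yields conservativeness, and the martingale property extends to $C_b^2$ by approximation. As usual, it identifies the L\'evy system. For the last assertion of (2), take $\chi\in C_c^\infty(D)$ equal to $1$ near $\overline V$, and use the martingale property for $\chi u$ and the L\'evy system formula for $(1-\chi)u$.

For (3), let $R/2\le s<t\le R$. Apply the classical interior estimate for $a:\nabla^2$ to $B_s\subset B_{(s+t)/2}$, and (\ref{small}) with $\delta$ a small fixed multiple of $t-s$. Using $T(\delta)\le C\delta^{-2}$ and interpolating the first order terms, we get
$$
\|\nabla^2u\|_{L^p(B_s)}\le\tfrac12\|\nabla^2u\|_{L^p(B_t)}+C\|Lu\|_{L^p(B_R)}+C_R(t-s)^{-4}\|u\|_\infty.
$$
The standard iteration over the radii removes the first term on the right.\eop

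\begin{lem}\label{p12}
$X$ satisfies {\rm (P1)} and {\rm (P2)}. For every bounded open set $D$, we have $\|G_Df\|_\infty\le C_D\|f\|_{L^p(D)}$.
\end{lem}

\pf Let $U^B_\beta$ be the resolvent of $X$ killed on leaving an open set $B$. Then
\begin{equation}\label{neu}
G_B=\sum_{n\ge0}(\beta U_\beta^B)^nU^B_\beta.
\end{equation}
If $B$ is a ball of small radius $r$ and $\beta$ is a small fixed multiple of $r^{-2}$, then (\ref{res}) gives $\beta U_\beta1_B\le1/2$. Hence
\begin{equation}\label{kry}
\|G_Bf\|_\infty\le Cr^{2-d/q}\|f\|_{L^q(B)},
\end{equation}
which contains (P1).

For (P2), let $B=B(y,4r)$ and solve the constant coefficient problem $a(y):\nabla^2v=-r^{-2}1_A$ in $B$, $v=0$ on $\partial B$. Then $v\ge C^{-1}$ on $B(y,3r)$ and
$$
\|v\|_\infty+r\|\nabla v\|_\infty+r^{2-d/q}\|\nabla^2v\|_q\le C.
$$
The function $w=v^21_B$ belongs to $W^{2,q}(\R^d)$, satisfies the same bounds, and obeys $a(y):\nabla^2w\ge-Cr^{-2}1_A$. By (A1) and (\ref{small}), $\|Lw-a(y):\nabla^2w\|_{L^q(B)}=o(r^{d/q-2})$, uniformly in $y$ and $A$. So (\ref{kry}) gives $w=-G_BLw\le Cr^{-2}G_B1_A+o(1)$, which proves (P2).

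By (\ref{hit}) and (P1), there are $r,t_1>0$ such that, from any starting point, the first coordinate of $X$ increases by $r$ before time $t_1$ with probability at least $c_0/2$. By iteration, $\sup_xP_x(\tau_D>t)<1$ for some $t$. Thus $\|\beta U_\beta^D1\|_\infty<1$, and the last assertion follows from (\ref{neu}) and (\ref{res}).\eop

From now on we also assume (A3). Let $\Gamma_t(\cdot,y)$ be the Gaussian density with mean $y$ and covariance $2\int_0^t\bar a_{\sqrt s}(y)ds$. This matrix is comparable to $tI$. For $\beta\ge1$ and $s\ge0$, define
\begin{gather*}
\Phi_t(x,y)=\big(L-\bar a_{\sqrt t}(y):\nabla^2\big)\Gamma_t(\cdot,y)(x),\\
H^s_\beta(x,y)=\int_s^\infty e^{-\beta t}\Gamma_t(x,y)dt,\qquad R_\beta(x,y)=\int_0^\infty e^{-\beta t}|\Phi_t(x,y)|dt.
\end{gather*}
Write $H_\beta=H^0_\beta$. For $s>0$, $H^s_\beta(\cdot,y)\in C_b^2\cap W^{2,q}$. Since $\partial_t\Gamma_t=\bar a_{\sqrt t}(y):\nabla_x^2\Gamma_t$ for a.e.\ $t$, integration by parts gives
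\begin{equation}\label{par}
\big|(\beta-L)H^s_\beta(\cdot,y)-e^{-\beta s}\Gamma_s(\cdot,y)\big|\le R_\beta(\cdot,y).
\end{equation}

\begin{lem}\label{err}
Put $\psi(\rho)=\rho$ for $\rho>1$, and
$$
\psi(\rho)=\frac{\osc(\rho)+\varepsilon(\rho)}\rho+\rho^{-d/q}+\int_\rho^1T(s)ds\quad{\rm for}\ \rho\le1.
$$
With $C$ depending only on $d,\lambda,q,T$ and the norm of $b$,
$$
\sup_y\int R_\beta(x,y)dx\le\eta(\beta):=C\int_0^\infty e^{-\beta\rho^2}\psi(\rho)d\rho,\qquad\lim_{\beta\to\infty}\eta(\beta)=0.
$$
\end{lem}

\pf Write $\rho=\sqrt t$, $\Gamma=\Gamma_t(\cdot,y)$ and $\Theta_t(x)=t^{-d/2}e^{-|x|^2/(Ct)}$. For $k\le3$ and $|z|\le\rho$, we have $|\nabla^k\Gamma(x+z)|\le C\rho^{-k}\Theta_t(x-y)$. If $\rho\le1$, then
\begin{align*}
\Phi_t(x,y)={}&(a_\rho(x)-\bar a_\rho(y)):\nabla^2\Gamma(x)+b(x)\cdot\nabla\Gamma(x)\\
&+\int_{|z|\le\rho}\Big(\Gamma(x+z)-\Gamma(x)-z\cdot\nabla\Gamma(x)-\tfrac12z^*\nabla^2\Gamma(x)z\Big)N(x,dz)\\
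&+\int_{|z|>\rho}(\Gamma(x+z)-\Gamma(x))N(x,dz)-\int_{\rho<|z|\le1}z\cdot\nabla\Gamma(x)N(x,dz).
\end{align*}
A chain of overlapping balls shows that the average of $|a_\rho-\bar a_\rho(y)|$ over $B(y',\rho)$ is at most $C(1+|y-y'|/\rho)\osc(\rho)$. So the $L^1(dx)$ norms of the five terms are bounded by constant multiples of
$$
\frac{\osc(\rho)}{\rho^2},\qquad\rho^{-1-d/q},\qquad\frac{\varepsilon(\rho)}{\rho^2},\qquad T(\rho),\qquad T(\rho)+\frac1\rho\int_\rho^1T(s)ds.
$$
The fourth bound uses both inequalities of (A2). By (\ref{eps}), $\|\Phi_t(\cdot,y)\|_1\le C\psi(\rho)/\rho$. For $\rho>1$, the same bound follows by splitting the jumps at $|z|=1$. Since $dt=2\rho\,d\rho$, this proves the estimate. Finally, $\psi$ is integrable on $(0,1)$ by (A2), (A3) and (\ref{eps}), so $\eta(\beta)\to0$.\eop

\begin{lem}\label{occ}
For every ball $B$ of sufficiently small radius $r$ and every $f\ge0$,
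$$
\int_BG_Bf\,dx\le Cr^2\int_Bf\,dx.
$$
\end{lem}

\pf It is enough to prove that, for all large $\beta$ and all balls $B$ of radius $r$,
\begin{equation}\label{L1}
\int_BU_\beta f\,dx\le C_1r\beta^{-1/2}\|f\|_1.
\end{equation}
Indeed, for $\beta=(2C_1r)^{-2}$ the operator $\beta U^B_\beta$ then has norm at most $1/2$ on $L^1(B)$, and (\ref{neu}) applies.

By (\ref{res}), $\int_BU_\beta f\,dx=\int\varphi f\,dx$ for some $0\le\varphi\in L^1\cap L^{q'}$, where $q'=q/(q-1)$. Integrate (\ref{par}) against $\varphi$ and let $s\downarrow0$. At every Lebesgue point $y$ of $\varphi$, we obtain
\begin{equation}\label{phi}
\varphi(y)\le\int_BH_\beta(x,y)dx+\int\varphi(x)R_\beta(x,y)dx.
\end{equation}
The first term is at most $Cr\beta^{-1/2}$, because $\int_B\Gamma_t(x,y)dx\le Crt^{-1/2}$. Thus (\ref{L1}) follows if $\eta(\beta)\le1/2$ and $\varphi$ is known to be bounded. We secure boundedness by approximation.

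Let $\zeta_\delta$ be a standard radial mollifier supported in $B(0,\delta)$. Let $L^\delta$ have diffusion matrix $a^\delta=a_\delta*\zeta_\delta$, drift $b$ and kernel $N^\delta=1_{\{|z|>\delta\}}N$. Since $a^\delta\to a$ uniformly, (\ref{small}) shows that $L^\delta\to L$ in norm from $W^{2,q}$ to $L^q$. Hence the resolvents converge. The truncated covariance of $L^\delta$ at scale $\rho$ equals $a^\delta$ if $\rho\le\delta$, and $a_\rho+a^\delta-a_\delta$ if $\rho>\delta$. Moreover, $|\nabla a^\delta|\le C\osc(\delta)/\delta$, and the averages of $|a^\delta-a_\delta|$ over balls of radius at least $\delta$ are at most $C\osc(\delta)$. The oscillation function of $L^\delta$ is therefore at most
$$
\osc(\rho)+C\osc(\delta)(1\wedge\rho/\delta).
$$
So Lemma \ref{err} holds for $L^\delta$ with the bound $C\eta(\beta)+C\osc(\delta)\log(2/\delta)$. By (A3), the last term tends to zero along a sequence $\delta\downarrow0$. It remains to show that, for fixed $\delta$, the function $\varphi$ belonging to $L^\delta$ is bounded. Then (\ref{L1}) holds uniformly along this sequence and passes to the limit.

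Since $a^\delta$ is Lipschitz and $N^\delta$ is bounded, the error term of $L^\delta$ satisfies
$$
|\Phi_t(x,y)|\le C_\delta(1+t^{-1/2})(1+|b(x)|)\Theta_t(x-y)+C\int\Theta_t(x+z-y)N^\delta(x,dz).
$$
Thus (\ref{phi}) gives
$$
\varphi\le Cr\beta^{-1/2}+k*\big((1+|b|)\varphi+\widehat N\varphi\big),\qquad k=C_\delta\int_0^\infty e^{-\beta t}(1+t^{-1/2})\Theta_t\,dt.
$$
Here $\widehat N$ is the adjoint of $u\mapsto\int u(\cdot+z)N^\delta(\cdot,dz)$, and is bounded on every $L^s$. Also, $k\in L^s$ for $1\le s<d/(d-1)$. Fix $\theta\in(1/q,1/d)$. If $\varphi\in L^1\cap L^s$ with $s\ge q'$, then the H\"older and Young inequalities give $\varphi\in L^{\tilde s}$, where $1/\tilde s=(1/s+1/q-\theta)^+$. After finitely many steps, $\varphi\in L^\infty$.\eop

\section{Proofs of Theorems \ref{t1} and \ref{t2}}

\subsection{Non-divergence form operators}

By Lemmas \ref{wie} and \ref{p12}, it remains to prove (P3). Let $\beta=r^{-2}$. The Gaussian bounds for $\Gamma_t$ show that, on $B(y,3r/2)\times B(y,3r/2)$, $H_\beta$ is comparable with the classical Green function of $B(y,2r)$. They also give
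\begin{align*}
H_\beta(x,x')&\ge C^{-1}r^{2-d}&&{\rm if}\ |x-x'|\le4r,\\
H_\beta(x,x')&\le Cr^{2-d}e^{-|x-x'|/(Cr)}&&{\rm if}\ |x-x'|\ge r/2.
\end{align*}
Let $F\subset B(y,r)$ be compact and let $\mu$ be its classical equilibrium measure in $B(y,2r)$. Its mass is $r^{d-2}\gamma$, where $\gamma\le C$. Put $v=H_\beta\mu=\int H_\beta(\cdot,x')\mu(dx')$. Then
$$
v\le C\ \ {\rm on}\ \R^d,\qquad v\ge C^{-1}\ \ \hbox{in the interior of}\ F,\qquad\int v\,dx=r^d\gamma.
$$
Moreover, there are $c_1>0$ and $K\ge32$, independent of $r,y,F$, such that
\begin{equation}\label{gap}
v\ge c_1\gamma\ \ {\rm on}\ B(y,3r),\qquad v\le c_1\gamma/2\ \ \hbox{outside}\ B:=B(y,Kr).
\end{equation}

\noindent{\it Upper bound.} Let $F_0$ be a compact subset of the interior of $F$, and let $S=\tau_{B\setminus F_0}$. By (\ref{par}), $LH_\beta^s\mu\le\beta v+R_\beta\mu$. Apply Lemma \ref{proc} (2) to $H^s_\beta\mu$ and let $s\downarrow0$. This gives
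$$
C^{-1}h_{F_0,B}(x)\le E_xv(X_S)\le v(x)+G_B(\beta v+R_\beta\mu)(x).
$$
By Lemmas \ref{err} and \ref{occ}, $\int h_{F_0,B}\,dx\le Cr^d\gamma$. For a given compact $F_0\subset B(y,r)$, let $F$ decrease to $F_0$. We obtain the first bound of (P3).

\medskip\noindent{\it Lower bound.} Let $F_1\subset B(y,r)$ be a compact neighbourhood of $F$, and let $S=\tau_{B\setminus F_1}$. By (\ref{par}), $LH^s_\beta\mu\ge-\Gamma_s\mu-R_\beta\mu$, and $\Gamma_s\mu\to0$ uniformly outside $F_1$. Hence
$$
v(x)\le E_xv(X_S)+G_BR_\beta\mu(x)\le Ch_{F_1,B}(x)+c_1\gamma/2+G_BR_\beta\mu(x).
$$
As $F_1\downarrow F$, quasi-left continuity gives $h_{F_1,B}\downarrow h_{F,B}$. Average over $\{2r<|x-y|<3r\}$ and use (\ref{gap}) and Lemmas \ref{err} and \ref{occ}. We get
$$
c_1\gamma/2\le C\sup_{2r<|x-y|<3r}h_{F,B}(x)+C\eta(r^{-2})\gamma.
$$
For small $r$, the last term is at most $c_1\gamma/4$. This proves (P3) and Theorem \ref{t1}.\eop

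\subsection{Symmetric Dirichlet forms}

Jumps of size larger than $1$ have bounded rate. Adding them by the usual piecing together procedure preserves the existence of transition densities and does not affect regular points. We may therefore assume that $N(x,\cdot)$ is carried by $\{|z|\le1\}$.

For smooth $u$, we have $|u(x)-u(x')|\le C|x-x'|({\cal M}|\nabla u|(x)+{\cal M}|\nabla u|(x'))$, where ${\cal M}$ is the maximal operator. By symmetry and (A2),
\begin{equation}\label{form}
C^{-1}\|\nabla u\|_2^2\le{\cal E}(u,u)\le C\|\nabla u\|_2^2.
\end{equation}
So ${\cal E}$ is a regular Dirichlet form. By Nash's inequality, its semigroup satisfies $\|P_tf\|_\infty\le Ct^{-d/2}\|f\|_1$.

We use the following special case of \cite[Theorem 2.10]{GHH} and \cite[Theorems 2.1 and 2.2]{Liu}. Suppose that a regular Dirichlet form on $L^2(\R^d)$ without killing satisfies the Poincar\'e inequality with constant $Cr^2$ on balls of radius $r$, admits cut-off functions with energy density at most $Cr^{-2}$ across annuli of width $r$, and has $N(x,\{|z|>r\})\le Cr^{-2}$. Then it is conservative, and:
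\begin{itemize}
\item[(i)] globally bounded functions that are caloric in $(t-r^2,t]\times B(y,r)$ satisfy a scale invariant H\"older estimate in $(t-\theta^2r^2,t]\times B(y,\theta r)$;
\item[(ii)] the heat kernel of $B(y,r)$ is at least $C^{-1}t^{-d/2}$ a.e.\ on $B(y,\theta\sqrt t)^2$, for $\sqrt t\le\theta r$.
\end{itemize}
Here $\theta>0$ is a constant. The hypotheses hold for ${\cal E}$, by ellipticity and (A2), with Lipschitz cut-off functions.

By (i), $P_tf$ is uniformly continuous for $f\in C_c$. Being in $L^2$, it belongs to $C_0$. If $f$ is constant near $x$, extend $P_tf$ by that constant for $t\le0$. The extension is caloric near $(0,x)$, so $P_tf(x)\to f(x)$ by (i). Uniform approximation shows that $(P_t)$ is a Feller semigroup. Its Hunt process has transition densities bounded by $Ct^{-d/2}$, which gives (P1).

By absolute continuity, conservativeness and the L\'evy system formula hold from every starting point. For the same reason, a lower bound for an excessive function that holds a.e.\ in an open set holds everywhere in it. Chaining (ii) shows that the heat kernel of $B(y,4r)$ is at least $C^{-1}r^{-d}$ a.e.\ on $B(y,3r)^2$ for $r^2\le t\le2r^2$. Thus
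\begin{equation}\label{low}
G_{B(y,4r)}1_A\ge C^{-1}r^{2-d}|A|\ \ {\rm on}\ B(y,3r),\qquad A\subset B(y,3r),
\end{equation}
which contains (P2).

Finally, let $B=B(y,32r)$ and let $F\subset B(y,r)$ be compact. The function $h_{F,B}$ is the ${\cal E}$-equilibrium potential of $F$ in $B$; see \cite[Chapter 4]{FOT}. Its equilibrium measure $\mu$ is carried by $F$, and its mass is comparable with $r^{d-2}\gamma$ by (\ref{form}). By symmetry, $\int h_{F,B}f\,dx=\int G_Bf\,d\mu$. Taking $f=1_B$ and using (P1) gives the first bound of (P3). Taking $f=1_{\{2r<|x-y|<3r\}}$ and using (\ref{low}) gives the second. Lemma \ref{wie} completes the proof of Theorem \ref{t2}.\eop

\section{Proof of Theorem \ref{t3}}

Both ``if'' parts follow from Theorem \ref{t1}; for a L\'evy process, $\osc\equiv0$. We prove the converses. Write $\Lambda(x)=|x|^{2-d}$. If $A$ contains, for all $r$ in a geometric sequence tending to $0$, a subset of $B(y,Cr)$ of Newtonian capacity at least $C^{-1}r^{d-2}$, then ${\cal W}(A,y)=\infty$.

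\subsection{Degenerate Gaussian part}

Let $X$ be a L\'evy process whose Gaussian covariance $\Sigma$ annihilates a unit vector ${\bf e}$. As $\rho\downarrow0$, $(\rho^{-1}X_{\rho^2t})$ converges in law under $P_0$ to the Brownian motion with covariance $\Sigma$, since the characteristic exponents converge. Let $\theta\in(0,1)$ and $V=\{|x|<\rho,\ |x\cdot{\bf e}|<\theta\rho\}$. For $\rho<\rho(\theta)$ we then have $P_0(\tau_V>\rho^2)\ge C^{-1}$, with $C$ independent of $\theta$. Restarting at successive exit times, we cover $X([0,1])$ by translates of $V$ whose expected number is at most $C\rho^{-2}$.

Let $F_\rho=\{|x|\le\rho,\ x\cdot{\bf e}=0\}$. Since $|V-F_\rho|\le C\theta\rho^d$ and $\theta$ is arbitrary,
\begin{equation}\label{saus}
\int P_0(\sigma_{w+F_\rho}\le1)dw=o(\rho^{d-2}).
\end{equation}
Given $r$ and $n$, let $F(r,n)$ be the union of the discs $x+F_\rho$, where $x\in(r/n)\{1,\dots,n\}^d$ and $\rho=rn^{-d/(d-2)}$. The uniform probability measure on this set has Newtonian potential at most $C(n^{-d}\rho^{2-d}+r^{2-d})=2Cr^{2-d}$. So the capacity of $F(r,n)$ is at least $C^{-1}r^{d-2}$.

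On the other hand, (\ref{saus}) gives $\int P_0(\sigma_{w+F(r,n)}\le1)dw\to0$ as $n\to\infty$. Hence, for $k\ge1$, we can choose $n_k$ and $|w_k|<2^{-k}$ such that $A_k=w_k+F(2^{-k},n_k)$ satisfies $P_0(\sigma_{A_k}\le1)\le2^{-k-1}$. For $A=\bigcup A_k$, we have ${\cal W}(A,0)=\infty$ and $P_0(\sigma_A=0)\le1/2$. Thus (W) fails.\eop

\subsection{Infinite logarithmic moment}

Suppose that (\ref{log}) fails. We place jumps near a Cantor set so that they push the process away from it at every scale.

\medskip\noindent{\it Step 1. The operator.} Choose $\theta=\theta(d)\in(0,1/10)$ such that, for orthogonal unit vectors ${\bf e},{\bf e}'$,
\begin{equation}\label{conc}
\partial_v^2\Lambda(x)\le-1/2\quad{\rm if}\ |x-{\bf e}'|\le5\theta,\ |v|=1,\ |v-{\bf e}|\le\theta.
\end{equation}
Fix ${\bf e}$ such that the integral in (\ref{log}) diverges over the cone ${\cal C}=\{z:|z/|z|-{\bf e}|\le\theta\}$, and fix ${\bf e}'\perp{\bf e}$.

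Let $m$ be a large integer, $r_j=m^{-(d+1)j}$ and $\varrho_j=m^{dj}$. Generation $0$ consists of the closed unit cube. A cube $Q$ of generation $j$ has side $r_j$ and centre $x_Q$. Its children are the closed cubes of side $r_{j+1}$ that tile the concentric cube of side $r_j/m$. Below, $j$ always denotes the generation of $Q$. Let $K_n$ be the union of the cubes of generation $n$, and let $\pi_n=\varrho_n1_{K_n}dx$. This is a probability measure with $\pi_n(Q)=\varrho_jr_j^d$ for $j\le n$. We have $\pi_n(B(x,s))\le C_d\varrho_js^d$ if $j\le n$ and $s\ge r_j$, and for all $s$ if $j=n$. Summation over dyadic annuli gives, uniformly in $n$ and $x$,
\begin{equation}\label{cant}
\int\frac{\pi_n(dy)}{(r_j+|x-y|)^d}\le C_d\varrho_j\log m\ \ (j\le n),\qquad\Lambda*\pi_n\le C_{d,m}.
\end{equation}

Put $s_j=\theta m^{-1/2}r_j$, $y_Q=x_Q+m^{-1/2}r_j{\bf e}'$, $z_Q=y_Q+2s_j{\bf e}$, and
$$
A_Q=B(y_Q,s_j),\qquad B_Q=B(y_Q,4s_j),\qquad Z_Q=B(z_Q,s_j/4).
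$$
For large $m$, the ball $B_Q$ has distance at least $r_j/4$ from $Q^c$ and more than $r_{j+1}$ from the children of $Q$. In particular, all these balls are disjoint. Define
$$
N(x,dz)=\sum_Q1_{A_Q}(x)1_{\{z\in{\cal C},\,|z|\le s_j/2\}}\nu(dz),\qquad\omega_j=\int_{\{z\in{\cal C},\,|z|\le s_j/2\}}|z|^2\nu(dz).
$$
Then $N(x,\cdot)\le\nu$, $\omega_j\downarrow0$ and $\sum\omega_j=\infty$. Let $L=\Delta+J$ and $G=G_{\R^d}$. Lemmas \ref{proc} and \ref{p12} apply to $L$. Fix $x_0\in\bigcap K_n$.

\medskip\noindent{\it Step 2. An occupation bound.} Let $w_n=\Lambda*\pi_n*\zeta_{r_n}$. If $j<n$, then $w_n=\Lambda*\pi_n$ on $B_Q$. Use (\ref{conc}) for the mass inside $Q$ and (\ref{cant}) for the rest. For unit vectors $v\in{\cal C}$, we obtain
$$
\partial_v^2w_n\le-\tfrac12m^{d/2}\varrho_j+C_d\varrho_j\log m\le-2\varrho_j\quad{\rm on}\ B_Q,
$$
provided that $m$ is large. We now fix $m$. It follows that $Lw_n\le-\varrho_j\omega_j$ on $A_Q$ for $j<n$.

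If $j\ge n$, then $A_Q\subset K_n$, where $\Delta w_n\le-C^{-1}\varrho_n$. By (\ref{cant}), $|\nabla^2w_n|\le C\varrho_n$ everywhere. So $Lw_n\le-C^{-1}\varrho_n+C\varrho_n\omega_n\le0$ on these balls, for large $n$. At all remaining points, $Lw_n=\Delta w_n\le0$. Since $0\le w_n\le C$, the martingale property and $n\to\infty$ give
\begin{equation}\label{sum}
\sum_Q\varrho_j\omega_j\,G1_{A_Q}(x_0)<\infty.
\end{equation}

\medskip\noindent{\it Step 3. A set for which $x_0$ is irregular.} Define $t_j>0$ by $t_j^{d-2}=\varrho_jr_j^d\omega_j$. Then $t_j/s_j\to0$. Choose $j_0$ so that, for $j\ge j_0$, we have $t_j<s_j/8$ and (P1), (P2) apply to $B_Q$. Let $F_Q=\overline{B(z_Q,t_j)}$, and let $A$ be the union of the $F_Q$ with $j\ge j_0$.

Cutting off $t_j^{d-2}\Lambda(\cdot-z_Q)$ and smoothing it inside $F_Q$, we obtain $0\le\phi\in C_c^2(Z_Q)$ with $\phi\ge1$ on $F_Q$ and $\Delta\phi\le C\varrho_j\omega_j$ outside $F_Q$. No jump starts or ends in $Z_Q$, so $L\phi=\Delta\phi$. Therefore
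$$
P_{x_0}(\sigma_{F_Q}<\infty)\le C\varrho_j\omega_j\,G1_{Z_Q}(x_0).
$$
By (P1) and (P2), $G_{B_Q}1_{Z_Q}\le CG_{B_Q}1_{A_Q}$ on $\overline{Z_Q}$. Summing over the successive passages from $\overline{Z_Q}$ to $B_Q^c$ gives $G1_{Z_Q}\le CG1_{A_Q}$. By (\ref{sum}), the process $P_{x_0}$-a.s.\ hits only finitely many of the closed balls $F_Q$. None of them contains $x_0$, so $x_0$ is not regular for $A$.

\medskip\noindent{\it Step 4. The Wiener integral.} Let $Q_*\ni x_0$ be a cube of generation $i\ge j_0$. For $n>i$, let $\xi$ be the measure that spreads the mass $t_j^{d-2}=\omega_j\pi_n(Q)$ uniformly over $\partial F_Q$, for every $Q\subset Q_*$ with $i\le j\le n$. Its total mass is $\varrho_ir_i^dW_n$, where $W_n=\sum_{j=i}^n\omega_j$.

At a point $x$ of one of these spheres, that sphere contributes $1$ to $\Lambda*\xi(x)$. For each of the other cubes $Q$ we have $x\notin B_Q$, so $\Lambda(x-z_Q)\le C\Lambda(x-y)$ for all $y\in Q$. By (\ref{cant}) and self-similarity,
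$$
\Lambda*\xi(x)\le1+CW_n\int_{Q_*}\Lambda(x-y)\pi_n(dy)\le1+CW_n\varrho_ir_i^2.
$$
Since $W_n\to\infty$, the Newtonian capacity of $A\cap Q_*$ is at least $C^{-1}r_i^{d-2}$. Hence ${\cal W}(A,x_0)=\infty$, and (W) fails.\eop

\section{Proof of Theorem \ref{t4}}

The Feynman--Kac argument follows the scheme of \cite{Sun}, with Theorem \ref{t1} in place of Kanda's theorem.

\subsection{Boundedness and boundary behaviour}

By Lemma \ref{p12}, we can choose $M$ so that $\|G_Dc^+\|_\infty\le1/4$. Khasminskii's inequality and the Markov property give
$$
E_x\exp\Big(2\int_0^\tau c^+(X_s)ds\Big)\le2,\qquad E_x\Big(\int_0^\tau|f(X_s)|ds\Big)^2\le2\|G_D|f|\|_\infty^2.
$$
So the function $u$ in (\ref{FK}) is bounded. It equals $g$ on $D^c$. By the Markov property and Fubini's theorem,
\begin{equation}\label{mild}
u(x)=E_xg(X_\tau)+G_Df_1(x),\qquad f_1:=cu+f\in L^p(D).
\end{equation}

Fix a large $\beta$ and put $\phi(x)=E_x\exp(-\beta\sigma_{D^c})$. This function is $\beta$-excessive. It is lower semicontinuous, because the resolvent maps $L^p$ into continuous functions. Let $y\in\partial D$.

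If ${\cal W}(D^c,y)=\infty$, then $\phi(y)=1$ by Theorem \ref{t1}. Hence $P_x(\tau>t)\to0$ as $D\ni x\to y$, for each $t>0$. By (\ref{res}), and by Lemma \ref{proc} (2) applied to cut-off functions,
$$
\lim_{t\to0}\sup_xE_x\int_0^t|f_1(X_s)|ds=0,\qquad\lim_{t\to0}\sup_xP_x(\tau_{B(x,\delta)}\le t)=0\quad(\delta>0).
$$
Therefore $X_\tau\to y$ in law as $D\ni x\to y$. Also $G_D|f_1|(x)\to0$, since it is at most $E_x\int_0^t|f_1(X_s)|ds+CP_x(\tau>t)$. So (\ref{bc}) holds if $g$ is continuous at $y$. By Kellogg's classical theorem, ${\cal W}(D^c,y)=\infty$ for q.e.\ $y\in\partial D$.

If ${\cal W}(D^c,y)<\infty$, then $\sigma_{D^c}>0$ $P_y$-a.s.\ and $\phi(y)<1$. Take $f=1$ and $g=0$. Choose $t>0$ with $\sup_xE_x\exp\int_0^t|c(X_s)|ds\le2$. The Cauchy--Schwarz inequality gives $(E_x[\tau\wedge t])^2\le2tu(x)$. Thus (\ref{bc}) would imply $\phi(x)\to1$ as $D\ni x\to y$. However, $P_y$-a.s., $X_s\in D$ for small $s>0$ and $\phi(X_s)\to\phi(y)<1$ as $s\downarrow0$. So (\ref{bc}) fails at $y$.

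\subsection{Existence}

Let $\tilde u=u1_B$, where $B$ is a ball containing the $1$-neighbourhood of $D$. By (\ref{mild}) and the L\'evy system formula, $\tilde u=E_\cdot\tilde u(X_\tau)+G_Df_2$, where $f_2=f_1+1_DJ(u-\tilde u)\in L^p(D)$. For large $n$, put $v_n=nU_n\tilde u\in W^{2,p}(\R^d)$. Then $|v_n|\le\|u\|_\infty$, and the Markov property gives
$$
v_n-\tilde u=-U_n^Df_2+E_\cdot\big[e^{-n\tau}(v_n-\tilde u)(X_\tau)\big].
$$
Let $\chi\in C_c^\infty(D)$ with $0\le\chi\le1$. The martingale property for $1-\chi$ gives $E_xe^{-n\tau}\le U_n|L\chi|(x)$ where $\chi(x)=1$. Consequently,
$$
|v_n-u|\le U_n\big(|f_2|+2\|u\|_\infty|L\chi|\big)\quad{\rm on}\ \{\chi=1\}.
$$
By (\ref{res}), $v_n\to u$ locally uniformly in $D$, and $Lv_n=n(v_n-\tilde u)$ is bounded in $L^p_{loc}(D)$. Lemma \ref{proc} (3) yields $u|_D\in W^{2,p}_{loc}(D)\cap C(D)$.

Let $V\Subset D$ be open. By (\ref{mild}) and Lemma \ref{proc} (2), $\int_0^{t\wedge\tau_V}(Lu+f_1)(X_s)ds$ is a continuous martingale of finite variation, so it vanishes. Thus $G_V|Lu+f_1|=0$. If $\{Lu+f_1\ne0\}\cap V$ had positive measure, (P2) at one of its density points would give a contradiction. Therefore $(L+c)u+f=0$ a.e.\ in $D$.

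\subsection{Uniqueness}

We first show that, if $Z$ is a Borel set of capacity zero, then $P_x$-a.s.\ there is no $t>0$ with $X_{t-}=X_t\in Z$. We may assume that $Z\subset B(y,r)$ with $r$ small. Put $B=B(y,Kr)$. By (P3), $h_{Z,B}=0$ a.e. By (\ref{res}), $E_xh_{Z,B}(X_s)=0$ for a.e.\ $s$, and in particular for $s$ in a countable dense set. If $X_{t-}=X_t\in Z$, then $X$ stays in $B$ during $[s,t]$ for one such $s<t$. By the Markov property, this has probability zero.

Now let $v$ be the difference of two solutions. Choose open sets $D_n\Subset D_{n+1}$ with union $D$, and put $\tau_n=\tau_{D_n}$. For $x\in D$, Lemma \ref{proc} (2) gives
$$
v(x)=E_xv(X_{\tau_n})+G_{D_n}(cv)(x).
$$
By quasi-left continuity, $\tau_n\uparrow\tau$ and $X_{\tau_n}\to X_\tau$ a.s. If $\tau_n=\tau$ for some $n$, then $v(X_{\tau_n})$ is eventually zero. Otherwise, $X_{\tau_n}\in D$ for all $n$ and $X_{\tau-}=X_\tau\in\partial D$. By the previous paragraph, $X_\tau$ then a.s.\ avoids the exceptional sets in (\ref{bc}), so again $v(X_{\tau_n})\to0$. Hence $v=G_D(cv)$.

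Integration by parts shows that $e(t\wedge\tau)v(X_{t\wedge\tau})$ is a local martingale. It is dominated by the integrable variable $\|v\|_\infty\exp\int_0^\tau c^+(X_s)ds$. Therefore $v(x)=E_x[e(\tau)v(X_\tau)]=0$.\eop

\end{document}
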